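\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\M}{{\mathfrak M}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\E}{{\mathfrak E}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SQ}{{\mathsf S}}
\newcommand{\MR}{MSO^+_R}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Generalized quantifiers and words over an infinite alphabet]{Generalized Quantifiers and the Feferman-Vaught Reduction for Words over an Infinite Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Feferman-Vaught method, infinite alphabet, generalized quantifiers, modular counting, parametric automata, decidability}

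\begin{abstract}
B\`es introduced a logic for finite words over an arbitrary structure $\M$, in which letters may be compared with a fixed number of existentially chosen letters, and proved that its satisfiability problem reduces to the first-order theory of $\M$. We extend this theorem to logics in which the letters being compared range over the whole word, and we find exactly which Lindstr\"om quantifiers may bind them. If the quantifiers count substructures modulo one and the same prime, the reduction holds for every $\M$, at every nesting depth. In all other cases satisfiability is undecidable for every infinite $\M$. In particular, counting modulo $m\geq 2$ can be added if and only if $m$ is a prime power. We also show that inclusion in a parametric automaton of sublogarithmic ambiguity reduces to the theory of $\M$, and that this fails for logarithmic ambiguity.
\end{abstract}

\maketitle

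\section*{Introduction}

A logic for words over an infinite alphabet becomes undecidable very quickly once it can compare the letters at two positions. This already happens for first-order logic with equality of letters \cite{NSV04}. One line of research keeps the comparisons very simple and restricts their use. It includes register automata \cite{KF94}, two-variable logic \cite{BDMSS11} and its extension by regular predicates \cite{GMR26}, and rigidly guarded logics \cite{CLP15}.

A second line takes as alphabet the domain of an arbitrary structure $\M$, allows every first-order formula of $\M$ as a test, and asks for a reduction to the first-order theory $FO(\M)$, in the manner of Feferman and Vaught \cite{FV59}. Tests on single letters give the $\M$-automata of B\`es \cite{Bes08}, also known as symbolic automata \cite{DV21}. B\`es went further and defined a logic $\MR$, whose sentences choose finitely many positions and then state a monadic second-order property in which each letter may be compared with the chosen ones. He proved that satisfiability for $\MR$ reduces to $FO(\M)$ for every $\M$, and asked for other extensions of this kind. The same mechanism underlies variable automata \cite{GKS10} and parametric automata \cite{FK20,FL22}. The latter have been combined with Presburger constraints \cite{FL22} and with word equations \cite{JLMR23}, and applied to B\"uchi arithmetic with a variable base \cite{KMS26}. In all these automata a letter is compared only with a bounded number of values, fixed for the whole word.

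Our purpose is to remove this limitation, with no hypothesis on $\M$ or on the tests, and to determine how far one can go. We allow the positions being compared to be bound by generalized quantifiers in the sense of Lindstr\"om \cite{Lin66}, nested arbitrarily and combined with negation. We prove that B\`es's theorem extends to a set of quantifiers exactly when all of them count substructures modulo the same prime. Otherwise satisfiability is undecidable over every infinite alphabet, with equality as the only test. Thus among these extensions there is one maximal decidable logic for each prime. For the prime $2$ it can say, for instance, that a word has an even number of distinct letters, or that a sequence of integers has an odd number of inversions.

Section \ref{sec:def} recalls the logic $\MR$. In Section \ref{sec:ext} we define its extensions and state the main result, Theorem \ref{thm:main}.

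Section \ref{sec:pos} proves the reduction. The main point is that a model can be rewritten, without changing its length, so as to use a bounded number of distinct letters. The argument removes the summands of a sum by taking differences. It is in the spirit of small-support arguments in polynomial identity testing \cite{SV15,ASS13}.

Section \ref{sec:neg} proves undecidability. It starts from an idea familiar in circuit complexity: counting modulo one prime only yields polynomials of bounded degree, whereas two primes allow one to compute long conjunctions at an exponential cost \cite{BST90}. In our setting the exponentially large device must be written in the word, and no universal quantifier is available to check it. We therefore use a device which checks itself.

Section \ref{sec:app} gives two applications of the method, to identities between numbers of solutions and to the inclusion problem for parametric automata. The closest results we know are those of Boja\'nczyk, Klin and Moerman \cite{BKM21} on weighted and unambiguous register automata. Their registers can be overwritten, but their letters carry only equality or a dense order.

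\section{Definitions and notations}\label{sec:def}

Throughout, $\LL$ is a relational language and $\M$ is an $\LL$-structure with domain $\Sigma$. Words are finite and non-empty. The positions of $w$ are $0,\dots,|w|-1$, and $w[x]$ is the letter at position $x$. For a statement $P$ we let $[P]$ be $1$ if $P$ is true and $0$ otherwise.

The logic $MSO^+$ of \cite{Bes08} is monadic second-order logic (MSO) on positions, with the order $<$ and with a predicate $\theta_F$ for every first-order $\LL$-formula $F$. The atom $\theta_F(x_1,\dots,x_n)$ holds in $w$ if $\M\models F(w[x_1],\dots,w[x_n])$. When $F$ is equality we write $x\sim y$ for this atom. Bound variables are always renamed apart from free ones.

\begin{defi}
An $MSO^+$-formula $\varphi$ is \emph{basic} if each of its atoms $\theta_F(\dots)$ contains at most one variable which is bound in $\varphi$. The logic $\MR$ consists of the sentences $\exists x_1\dots\exists x_n\,\varphi$ with $\varphi$ basic.
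\end{defi}

Basic formulas are closed under boolean connectives, and under renaming or identifying free variables. A sentence is \emph{satisfiable over $\M$} if it holds in some word over $\Sigma$.

\begin{thm}[B\`es \cite{Bes08}]\label{thm:bes}
Satisfiability of $\MR$-sentences over $\M$ reduces to $FO(\M)$.
\end{thm}

We shall use three classical results. Over a finite alphabet, MSO formulas translate effectively into finite automata, a valuation of the free variables being written on additional $\{0,1\}$-tracks \cite{Buc60}. The Parikh image of a regular language is effectively definable in Presburger arithmetic \cite{Par66}, which is decidable. Finally, it is undecidable whether a two-counter machine started with empty counters halts \cite{Min67}.

\section{An extension by generalized quantifiers}\label{sec:ext}

In this section we define the logics under study and state the main theorem.

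A \emph{quantifier} is a class $Q$ of finite $\sigma$-structures closed under isomorphism, where $\sigma$ is a finite, possibly empty, set of relation symbols of positive arity. The empty structure is allowed. We apply quantifiers in relativized form. Given a formula $\delta(z)$, and for each $R\in\sigma$ a formula $\rho_R(\bar y_R)$ with $\bar y_R$ of the arity of $R$, the formula
\begin{equation}\label{eq:Q}
Q\,z,(\bar y_R)_{R\in\sigma}\ \big(\delta;(\rho_R)_{R\in\sigma}\big)
\end{equation}
holds if $Q$ contains the structure whose domain is the set of positions satisfying $\delta$, and whose relations are defined on this set by the $\rho_R$. The formulas $\delta$ and $\rho_R$ may have further free variables.

\begin{defi}
Let $\QQ$ be a set of quantifiers. The \emph{$\QQ$-formulas} are obtained from basic formulas by boolean connectives and by the rule \eqref{eq:Q} for $Q\in\QQ$. The logic $\MR[\QQ]$ consists of the sentences
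\begin{equation}\label{eq:sentence}
\exists X_1\dots\exists X_m\,\exists x_1\dots\exists x_n\ \big(\pi(|X_1|,\dots,|X_m|)\wedge\psi\big),
\end{equation}
where $\psi$ is a $\QQ$-formula and $\pi$ is a formula of Presburger arithmetic.
\end{defi}

There is no restriction on the number of variables bound by quantifiers of $\QQ$ which occur together in an atom $\theta_F$.

\begin{exa}\label{exa:strict}
For $S\subseteq\omega$ let $Q_S$ be the class of finite sets whose cardinality lies in $S$. Write $\exists^{r,m}$ for $Q_S$ when $S$ is the class of $r$ modulo $m$, and let $\mathrm{Mod}_m=\{\exists^{r,m}\mid 0\leq r<m\}$.
\begin{enumerate}[(1)]
\item Over $(\omega;<)$, the sentence $\exists^{1,2}x\,\exists^{1,2}y\,(x<y\wedge\theta_>(x,y))$ says that the number of inversions is odd.
\item For $m\geq2$, the sentence $\exists^{0,m}x\ \neg\exists y\,(y<x\wedge y\sim x)$ says that the number of distinct letters is a multiple of $m$. If $\Sigma$ is infinite, no sentence \eqref{eq:sentence} with $\psi$ basic says this. Indeed, take a long word of pairwise distinct letters whose length is a multiple of $m$, and fix values of $\bar X,\bar x$ which make the sentence true. Two positions outside $\bar x$ carry letters which pass the same tests of $\psi$ against $w[\bar x]$. Overwriting one of these letters by the other keeps the sentence true and lowers the number of distinct letters by one.
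\end{enumerate}
\end{exa}

For a finite $\sigma$-structure $\B$ with domain $B$, and $U\subseteq B$, let $\B|U$ be the substructure induced on $U$. Put
\[
\mu_Q(\B)=\sum_{U\subseteq B}(-1)^{|B\setminus U|}\,[\B|U\in Q].
\]
By M\"obius inversion,
\begin{equation}\label{eq:mobius}
[\B\in Q]=\sum_{U\subseteq B}\mu_Q(\B|U).
\end{equation}

\begin{defi}
Let $p$ be a prime. The quantifier $Q$ is \emph{$p$-modular} if $p$ divides $\mu_Q(\B)$ for all sufficiently large structures $\B$.
\end{defi}

Equivalently, $[\B\in Q]$ is congruent modulo $p$ to a fixed integer linear combination of the numbers of induced copies in $\B$ of finitely many structures. For instance, ``the number of triangles is even'' is $2$-modular.

\begin{exa}\label{exa:unary}
The quantifier $Q_S$ is $p$-modular if and only if $S$ is periodic with period a power of $p$. Let $g$ be the characteristic function of $S$ and let $\Delta g(n)=g(n+1)-g(n)$. The value of $\mu_{Q_S}$ on a set of size $n$ is $\Delta^ng(0)$. Suppose that it vanishes modulo $p$ for $n\geq p^e$. Then \eqref{eq:mobius} writes $g(n)$ modulo $p$ as a combination of the $\binom nj$ with $j<p^e$, and these have period $p^e$ modulo $p$. The converse follows from $\Delta^{p^e}g(n)\equiv g(n+p^e)-g(n)\pmod p$.
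\end{exa}

\begin{thm}\label{thm:main}
Let $\QQ$ be a finite set of quantifiers.
\begin{enumerate}[\em(1)]
\item Suppose that there is a prime $p$ such that every member of $\QQ$ is $p$-modular. Then from each sentence $\Psi$ of $\MR[\QQ]$ one can compute a first-order $\LL$-sentence $H$ such that, for every $\M$, the sentence $\Psi$ is satisfiable over $\M$ if and only if $\M\models H$.
\item Suppose that there is no such prime. Then satisfiability of $\MR[\QQ]$-sentences is undecidable over every infinite $\M$, even for sentences which have no Presburger constraint and whose only test on letters is $\sim$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:bes} is contained in the case $\QQ=\emptyset$. By Example \ref{exa:unary} we obtain the following.

\begin{cor}
Let $\M$ be infinite with $FO(\M)$ decidable, and let $m\geq2$. Satisfiability of $\MR[\mathrm{Mod}_m]$-sentences over $\M$ is decidable if and only if $m$ is a prime power.
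\end{cor}

\section{Reduction to a finite alphabet}\label{sec:pos}

In this section we prove part (1) of Theorem \ref{thm:main}. We first replace formulas by numerical expressions, then bound the number of letters needed to make such an expression nonzero.

\subsection{Counting terms}

\begin{defi}
A \emph{counting term} is an expression
\[
t=\sum_{j=1}^{\ell} n_j\cdot\#\bar v_j.\varphi_j,
\]
where $n_j\in\Z$, each $\varphi_j$ is basic, and each $\bar v_j$ is a possibly empty tuple of position or set variables. Given a word $w$ and a valuation $\nu$ of the remaining free variables, $\#\bar v.\varphi$ denotes the number of values of $\bar v$ for which $\varphi$ holds. This defines an integer $t(w,\nu)$.
\end{defi}

When $\bar v$ is empty, $\#\bar v.\varphi$ is $[\varphi]$. Counting terms are closed under linear combinations. They are also closed under products and under summation over a variable, because after renaming the counted variables we have
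\[
(\#\bar v.\varphi)(\#\bar v'.\varphi')=\#\bar v\bar v'.(\varphi\wedge\varphi'),\qquad
\sum_x\#\bar v.\varphi=\#x\bar v.\varphi .
\]

\begin{lem}\label{lem:term}
Let $\QQ$ be a finite set of $p$-modular quantifiers. From each $\QQ$-formula $\psi$ one can compute a counting term $t_\psi$ such that $t_\psi\equiv[\psi]\pmod p$ for all structures, words and valuations.
\end{lem}

\begin{proof}
We use induction on $\psi$. Take $t_\psi=[\psi]$ if $\psi$ is basic, $t_{\neg\psi}=1-t_\psi$, and $t_{\psi\wedge\psi'}=t_\psi t_{\psi'}$. Let $\psi$ be the formula \eqref{eq:Q}, and let $d$ be such that $p$ divides $\mu_Q(\B)$ whenever $|B|>d$. For a $\sigma$-structure $\E$ on $\{1,\dots,n\}$, consider the counting term
\[
t_\E=\sum_{x_1,\dots,x_n}[x_1<\dots<x_n]\ \prod_{i=1}^n t_\delta(x_i)\ \prod_{R\in\sigma}\Big(\prod_{\bar\imath\in R^\E}t_{\rho_R}(x_{\bar\imath})\prod_{\bar\imath\notin R^\E}\big(1-t_{\rho_R}(x_{\bar\imath})\big)\Big),
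\]
where $x_{(i_1,\dots,i_r)}$ stands for $(x_{i_1},\dots,x_{i_r})$. Modulo $p$, it counts the subsets of the structure defined by $\delta$ and the $\rho_R$ which form a copy of $\E$ when enumerated in increasing order. By \eqref{eq:mobius} we may take $t_\psi=\sum_\E\mu_Q(\E)\,t_\E$, where $\E$ ranges over the structures on $\{1,\dots,n\}$ with $0\leq n\leq d$. Only a finite amount of information about $Q$ is used.
\end{proof}

\subsection{Bounding the number of letters}

Let $A$ and $I$ be finite sets and let $G$ be an abelian group. A function $f:A^I\to G$ is \emph{$c$-simple} if there is a colouring $\chi:A\to\{1,\dots,c\}$ such that $f(w)$ depends only on $\chi\circ w$. Nothing is assumed about the nature of this dependence.

\begin{lem}\label{lem:small}
Let $c\geq2$, and let $f:A^I\to G$ be a nonzero function which is a sum of $D$ functions, each of them $c$-simple. Then $f(w)\neq0$ for some $w$ which takes at most $c+2+c(c+1)\ln D$ distinct values.
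\end{lem}

\begin{proof}
Put $\gamma=\binom{c+1}2$. We show by induction on $n$, for all $I$ and $f$, that $c+2n$ values suffice whenever $D(1-1/\gamma)^n<1$. The lemma follows by taking $n=\lfloor\gamma\ln D\rfloor+1$. For $n=0$ the hypothesis gives $D=0$, which is impossible since $f\neq0$.

Let $n\geq1$ and $f=f_1+\dots+f_D$, with colourings $\chi_1,\dots,\chi_D$. For $i\in I$ and $u\in A^{I\setminus\{i\}}$, let $u_{i,a}$ be the extension of $u$ which has value $a$ at $i$. Call $a,b\in A$ equivalent if $f(u_{i,a})=f(u_{i,b})$ for all $i$ and $u$. This is an equivalence relation.

Suppose that it has at most $c$ classes. Start from any $w$ with $f(w)\neq0$ and replace its letters, one position at a time, by fixed representatives of their classes. The value of $f$ does not change, and the result takes at most $c$ values.

Otherwise choose $c+1$ pairwise inequivalent letters. Each $\chi_j$ gives the same colour to two of them. Hence there are two of these letters, $a\neq b$, such that $\chi_j(a)=\chi_j(b)$ for at least $D/\gamma$ indices $j$. As $a$ and $b$ are inequivalent, there is $i\in I$ such that
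\[
f'(u)=f(u_{i,a})-f(u_{i,b})=\sum_{j=1}^D\big(f_j(u_{i,a})-f_j(u_{i,b})\big)
\]
is a nonzero function on $A^{I\setminus\{i\}}$. The $j$-th summand is $c$-simple, and it vanishes if $\chi_j(a)=\chi_j(b)$. At most $D(1-1/\gamma)$ summands remain. By induction $f'(u)\neq0$ for some $u$ with at most $c+2(n-1)$ values. Then $f$ is nonzero on $u_{i,a}$ or on $u_{i,b}$.
\end{proof}

The logarithmic dependence on $D$ cannot be improved. If $|A|=|I|=s$, the characteristic function of the surjections is the sum of the $2^s$ functions $(-1)^{|U|}[w\text{ takes no value in }U]$, for $U\subseteq A$, and these are $2$-simple.

\begin{prop}\label{prop:small}
Let $G$ be $\Z$ or $\Z/p\Z$. From a counting term $t$ one can compute an integer $s_0$ with the following property. For every $\M$, if $t(w,\nu)\neq0$ in $G$, then $t(w',\nu)\neq0$ in $G$ for some word $w'$ of the same length with at most $s_0$ distinct letters.
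\end{prop}

\begin{proof}
Write $t=\sum_{j=1}^\ell n_j\cdot\#\bar v_j.\varphi_j$. Let $d\geq1$ bound the number of free position variables of each $\varphi_j$, let $e$ bound its number of atoms $\theta_F$, and put $c=2^{d+e}$.

Fix the set $I$ of positions and the valuation $\nu$. Among the words on $I$ with $t(w,\nu)\neq0$ in $G$, choose one whose set $A$ of letters has the least cardinality $s$. Let $x_1,\dots,x_n$ be the free position variables of $\varphi_j$. Each of them either belongs to $\bar v_j$ or is interpreted by $\nu$. For $\bar a\in A^n$ and $u\in A^I$, let $f_{j,\bar a}(u)$ be the number of values of $\bar v_j$ for which $\varphi_j$ holds in $u$ and $u[x_i]=a_i$ for all $i$. Then
\[
t(u,\nu)=\sum_j\sum_{\bar a}n_j\,f_{j,\bar a}(u)\qquad\text{for all }u\in A^I .
\]

Each $f_{j,\bar a}$ is $c$-simple. To see this, let the colour of $b\in A$ record which equalities $b=a_i$ hold. For each atom $\theta_F$ of $\varphi_j$, let it also record whether $F$ holds when $a_i$ is substituted for each $x_i$ and $b$ for the bound variable, if there is one. The colours of the letters of $u$ determine whether the conditions $u[x_i]=a_i$ hold. When they do hold, the colours determine the value of every atom of $\varphi_j$, since $\varphi_j$ is basic.

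Thus $t(\cdot,\nu)$ is a nonzero function from $A^I$ to $G$ which is a sum of at most $\ell s^d$ functions, all $c$-simple. By Lemma \ref{lem:small} and the minimality of $s$,
\[
s\leq c+2+c(c+1)(\ln\ell+d\ln s).
\]
Since $\ln s\leq\sqrt s$, we may take $s_0=\big(c+2+c(c+1)(\ell+d)\big)^2$.
\end{proof}

\subsection{The reduction}\label{sec:red}

Fix a counting term $t$ and the integer $s_0$ of Proposition \ref{prop:small}. A \emph{diagram} is a conjunction $\tau(z_1,\dots,z_{s_0})$ which contains exactly one of $F(z_{i_1},\dots,z_{i_r})$ and its negation, for every $\theta_F$ in $t$ and every tuple of indices. There are finitely many diagrams.

Suppose that $\M\models\tau(a_1,\dots,a_{s_0})$, where the $a_i$ need not be distinct. Let $u$ be a word over $\{1,\dots,s_0\}$ and let $w$ be its image under $i\mapsto a_i$. An atom $\theta_F(y_1,\dots,y_r)$ holds in $w$ if and only if $\tau$ asserts $F(z_{u[y_1]},\dots,z_{u[y_r]})$, and this is a quantifier-free condition on $u$. Replacing all atoms in this way, we get a term $t_\tau$ built from ordinary MSO formulas over a finite alphabet, independent of $\M$, such that
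\begin{equation}\label{eq:diagram}
t(w,\nu)=t_\tau(u,\nu).
\end{equation}

Consider a summand $\#\bar v.\varphi$ of $t_\tau$, and take a deterministic automaton for $\varphi$ which accepts only correct encodings of words with valuations. Erase the tracks of $\bar v$ from its transitions, keeping multiple edges. The number of successful paths of the resulting automaton is $\#\bar v.\varphi$. Taking a direct sum, we can compute integer vectors $\alpha,\beta$ and integer square matrices $M_b$ such that
\begin{equation}\label{eq:linear}
t_\tau(u,\nu)=\alpha M_{b_1}\cdots M_{b_N}\beta
\end{equation}
when $b_1\dots b_N$ encodes $(u,\nu)$. The right-hand side is $0$ on words which are not encodings.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\Psi$ be the sentence \eqref{eq:sentence} and apply the above to the term $t=t_\psi$ of Lemma \ref{lem:term}. Call a diagram $\tau$ \emph{successful} if there is a pair $(u,\nu)$ such that $t_\tau(u,\nu)\not\equiv0\pmod p$ and the cardinalities of the sets $\nu(X_i)$ satisfy $\pi$.

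This property is decidable. By \eqref{eq:linear}, the pairs with $t_\tau(u,\nu)\not\equiv0$ are recognized by a finite automaton whose states are row vectors modulo $p$. By Parikh's theorem the corresponding tuples of cardinalities form an effectively Presburger-definable set, and we can test whether one of them satisfies $\pi$.

Let $H$ be the disjunction of the sentences $\exists\bar z\,\tau(\bar z)$ over all successful $\tau$. If $\M\models H$, then $\Psi$ is satisfiable over $\M$ by \eqref{eq:diagram}. Conversely, suppose that $(w,\nu)$ satisfies $\pi\wedge\psi$. Proposition \ref{prop:small} does not change $\nu$, so it preserves $\pi$, and we may assume that all letters of $w$ belong to a tuple $\bar a\in\Sigma^{s_0}$. By \eqref{eq:diagram} the diagram of $\bar a$ is successful. Hence $\M\models H$.
\end{proof}

\begin{rems}\hfill
\begin{enumerate}[(1)]
\item The sentence $H$ does not depend on $\M$. We may therefore allow in $\Psi$ existentially chosen elements of $\Sigma$ which need not occur in the word: treat them as constants, then quantify them in $H$.
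\item The terms of Lemma \ref{lem:term} count only positions. Their residues modulo $p$ can be defined with $\mathrm{Mod}_p$, by repeated use of $\sum_x t(x)\equiv\sum_{r<p}r\cdot|\{x\mid t(x)\equiv r\}|$. So every logic covered by Theorem \ref{thm:main}(1) translates into one of the logics $\MR[\mathrm{Mod}_p]$.
\end{enumerate}
\end{rems}

\section{Undecidability}\label{sec:neg}

In this section we prove part (2) of Theorem \ref{thm:main}. We assume that $\Sigma$ is infinite and that, for every prime $p$, some member of $\QQ$ is not $p$-modular.

\subsection{A cardinality test}

Some $Q_0\in\QQ$ is neither empty nor the class of all structures, since otherwise all $\mu_Q$ would vanish on non-empty structures. Choose $\E$ of least size such that $[\E\in Q_0]$ differs from the value on the empty structure, and choose an element $e$ of $\E$. Let $\E_n$ be obtained by replacing $e$ with $n$ copies, a tuple being in a relation of $\E_n$ when its image in $\E$ is. Put
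\[
S=\{n\in\omega\mid [\E_n\in Q_0]=[\E\in Q_0]\}.
\]
Then $0\notin S$ and $1\in S$.

Let $u_1,\dots,u_h$ be distinct positions, called \emph{reserved}, one for each element of $\E$ other than $e$. For every $\QQ$-formula $\psi(z)$ there is a $\QQ$-formula, which we write $\SQ z\,\psi$, with the following property: if $\psi$ is false at the reserved positions, then $\SQ z\,\psi$ holds exactly when the number of positions satisfying $\psi$ lies in $S$. Indeed, apply $Q_0$ to the domain $\psi(z)\vee\bigvee_i z=u_i$, letting the $u_i$ stand for their elements and all other positions for copies of $e$, and negate the result if $\E\notin Q_0$. The relations are boolean combinations of equalities with the $u_i$. If moreover $\psi$ has at most one solution, then $\SQ z\,\psi$ is equivalent to $\exists z\,\psi$.

\begin{lem}\label{lem:cases}
At least one of the following holds.
\begin{enumerate}[\em(a)]
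\item There are $a,a'\in\omega$ such that, for all $n\in\omega$, we have $[a+n\in S]\neq[a'+n\in S]$ if and only if $n=0$.
\item There is a prime $p$ such that, for all $n_0,n_1\in\omega$ with $n_0\not\equiv n_1\pmod p$, some $a\in\omega$ satisfies $[a+n_0\in S]\neq[a+n_1\in S]$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $S$ is ultimately periodic, with eventual period $m$, but is not periodic. Let $a$ be the largest integer with $[a\in S]\neq[a+m\in S]$. Then (a) holds with $a'=a+m$.

For the other cases, observe that if $n_0\neq n_1$ and there is no $a$ as in (b), then $|n_0-n_1|$ is an eventual period of $S$. So if $S$ is not ultimately periodic, (b) holds for every prime. If $S$ is periodic, its least period $m$ is at least $2$ and divides every eventual period. Then (b) holds for any prime divisor of $m$.
\end{proof}

\subsection{Encoding computations}\label{sec:enc}

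Consider a deterministic two-counter machine. A step depends on the state and on which counters are zero, and changes each counter by at most one. We assume that the halting state loops without changing the counters.

A \emph{configuration} is a triple $(q,Z^1,Z^2)$ consisting of a state and two finite sets, whose cardinalities are the counter values. It is \emph{initial} if $q$ is the initial state and both sets are empty. For configurations $\kappa,\kappa'$ we write $\kappa\to\kappa'$ if corresponding sets differ in at most one element, and the states and cardinalities describe one step of the machine. This relation is first-order definable from the sets.

\begin{lem}\label{lem:tokens}
Let $v_1,\dots,v_k\in\omega$ satisfy $v_1=0$ and $|v_{i+1}-v_i|\leq1$. There is a family $\mathcal J$ of subsets of $\{1,\dots,k\}$ such that $\mathcal J_i=\{J\in\mathcal J\mid i\in J\}$ has $v_i$ elements for each $i$, and $\mathcal J_i$ and $\mathcal J_{i+1}$ differ in at most one element.
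\end{lem}

\begin{proof}
For each $v\geq1$, take the maximal intervals contained in $\{i\mid v_i\geq v\}$. Such an interval begins at an index $i$ with $v_i=v$, so different values of $v$ give different intervals. Thus $\mathcal J_i$ has one interval for each $v\in\{1,\dots,v_i\}$, and those with $v\leq v_{i+1}$ also belong to $\mathcal J_{i+1}$.
\end{proof}

The intended models begin with the word $V_k$, where $b_0,\dots,b_k$ are distinct letters and
\[
V_0=b_0b_0b_0b_0,\qquad V_i=b_i\,V_{i-1}\,b_i\,V_{i-1}\,b_i\,b_i .
\]
Every $V_i$ has even length, and $V_k$ begins with $b_kb_{k-1}\dots b_0$. The letter $b_i$ will represent time $i$ of the computation.

We now describe the sentence, and the following definitions apply to an arbitrary word $w$. The existential prefix chooses:
\begin{enumerate}[$\bullet$]
\item an initial segment $W$ of positions, and $z_0,z_1\in W$ with $z_1+1=z_0$;
\item sets $X^1,X^2$, and a partition $(Y_q)_q$ of the positions indexed by the states;
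\item distinct reserved positions $u_1,\dots,u_h$ outside $W$;
\item sets $O,O'$ disjoint from $W\cup\{u_1,\dots,u_h\}$.
\end{enumerate}
Let $k\geq1$ be the position $z_0$, and let $b_i=w[k-i]$ for $0\leq i\leq k$.

Let $o_1<o_2<\cdots$ be the occurrences in $W$ of a letter $b$. The \emph{$b$-blocks} are the intervals $[o_{4n+1},o_{4n+4}]$ for which $o_{4n+4}$ exists. The \emph{halves} of such a block are the open intervals $(o_{4n+1},o_{4n+2})$ and $(o_{4n+2},o_{4n+3})$. A \emph{leaf} is the first position of a $b_0$-block. For a position $x$, let $J(x)$ be the set of those $i\in\{1,\dots,k\}$ such that the number of occurrences of $b_i$ strictly before $x$ is congruent to $2$ modulo $4$.

For $0\leq i\leq k$, condition $C_i$ is the conjunction of the following:
\begin{enumerate}[$\bullet$]
\item position $k-i$ is the first occurrence of $b_i$;
\item in each $b_i$-block, the last two occurrences of $b_i$ are adjacent;
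\item if $i=0$, the halves of the $b_i$-blocks are empty; if $i>0$, they are exactly the $b_{i-1}$-blocks.
\end{enumerate}

The next lemma assumes nothing about the conditions $C_i$ with $i>j$. This is what will allow the construction to check itself.

\begin{lem}\label{lem:invol}
Suppose that $C_0,\dots,C_j$ hold, where $1\leq j\leq k$. There is an involution $x\mapsto x'$ of the set of leaves such that $x'-x$ is odd and the symmetric difference of $J(x)$ and $J(x')$ is $\{j\}$.
\end{lem}

\begin{proof}
The conditions on first occurrences give $b_i\neq b_{i'}$ whenever $i\leq j$ and $i<i'\leq k$. By induction on $i\leq j$, every $b_i$-block carries the word $V_i$, and for $i\geq1$ every $b_0$-block lies in a half of a unique $b_i$-block.

In each $b_j$-block, pair every position $x$ of the first half with the position $x'=x+|V_{j-1}|+1$ of the second half. Their difference is odd. The factor on $[x,x')$ is a cyclic shift of $V_{j-1}b_j$. So the number of occurrences of $b_i$ in it is a multiple of $4$ if $i<j$, is $1$ if $i=j$, and is $0$ if $i>j$.

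Both halves carry the same word, so the case $i=0$ shows that $x$ is a leaf if and only if $x'$ is. The same counts show that $J(x)$ and $J(x')$ agree outside $j$. Finally, the numbers of occurrences of $b_j$ before $x$ and before $x'$ are $1$ and $2$ modulo $4$, so $j\in J(x')\setminus J(x)$.
\end{proof}

For $1\leq i\leq k$, define the configuration $\kappa_i=(q_i,X^1_i,X^2_i)$ by
\[
k-i\in Y_{q_i},\qquad X^e_i=\{x\in X^e\mid i\in J(x)\}\quad(e=1,2).
\]
Call $i\in\{1,\dots,k\}$ \emph{good} if either $i=k$, or $i<k$ and both $C_{i+1}$ and $\kappa_i\to\kappa_{i+1}$ hold.

Each of $C_i$, $\kappa_i\to\kappa_{i+1}$ and $i\in J(x)$ is an MSO property which refers to at most two of the letters $b_0,\dots,b_k$, and only through predicates ``$y$ carries this letter''. If the letter is carried by a free variable $z$, this predicate is $y\sim z$. We therefore have the following basic formulas.
\begin{enumerate}[$\bullet$]
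\item $\mathit{Init}$ states the requirements on the variables of the prefix, states $C_0$ and $C_1$, and says that $\kappa_1$ is initial and $q_k$ is halting.
\item $\mathit{Leaf}_0(x)$ and $\mathit{Leaf}_1(x)$ say that $x$ is a leaf and is an even, respectively odd, position.
\item $\mathit{In}(z,x)$ says, when $z=k-i$ with $1\leq i\leq k$, that $i\in J(x)$.
\item $\mathit{Step}(z,z')$ says, when $z=k-i$ with $1\leq i<k$, that $z'+1=z$ and that $C_{i+1}$ and $\kappa_i\to\kappa_{i+1}$ hold.
\end{enumerate}
For such a $z$, at most one $z'$ satisfies $\mathit{Step}(z,z')$, and it lies in $W$. Hence the $\QQ$-formula
\[
\mathit{Good}(z):\quad z<z_0\wedge\big(z=0\vee\SQ z'\,\mathit{Step}(z,z')\big)
\]
defines the set of positions $k-i$ with $i$ good.

\begin{lem}\label{lem:run}
If $\mathit{Init}$ holds and every $i$ is good, then the machine halts. Conversely, if the machine halts, then for all sufficiently large $k$ and every word in which $W$ carries $V_k$, the sets $X^1,X^2,Y_q$ can be chosen so that all $C_i$ hold, $\kappa_1$ is initial, $q_k$ is halting and every $i$ is good. In such a word $J$ is a bijection from the leaves to the subsets of $\{1,\dots,k\}$, and $x\equiv k+|J(x)|\pmod2$ for every leaf $x$.
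\end{lem}

\begin{proof}
The first assertion holds because $\kappa_1\to\dots\to\kappa_k$. Suppose now that $W$ carries $V_k$. All $C_i$ hold, and there are $2^k$ leaves. The first leaf is position $k$, and $J(k)=\emptyset$. Applying the involutions of Lemma \ref{lem:invol} to this leaf, we reach every subset of $\{1,\dots,k\}$, and each application changes the parity of the position. This proves the last assertion. If $k$ is at least the length of the halting computation, apply Lemma \ref{lem:tokens} to the first $k$ values of counter $e$, and let $X^e$ be the set of leaves $x$ with $J(x)\in\mathcal J$. Choose the $Y_q$ according to the states of the computation.
\end{proof}

\subsection{Checking all steps}

It remains to express that every $i$ is good, without a universal quantifier.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We construct a sentence which is satisfiable over $\M$ if and only if the machine halts.

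In case (a) of Lemma \ref{lem:cases}, let $\mathit{Bad}(z)$ be $z<z_0\wedge\neg\mathit{Good}(z)$. After the existential prefix, write the conjunction of $\mathit{Init}$, of first-order formulas saying that $|O|=a$ and $|O'|=a'$, and of
\[
\neg\Big(\SQ z\,\big(z\in O\vee\mathit{Bad}(z)\big)\leftrightarrow\SQ z\,\big(z\in O'\vee\mathit{Bad}(z)\big)\Big).
\]
Given the other conjuncts, the last one says that $\mathit{Bad}$ has no solution. We conclude by Lemma \ref{lem:run}, appending to $V_k$ enough positions for $O,O'$ and the $u_i$.

Suppose now that case (b) holds with the prime $p$. Choose $Q\in\QQ$ which is not $p$-modular, and let $\sigma$ be its signature. For each $R\in\sigma$, of arity $r$, add a set variable $T_R$ to the prefix. Let $\rho_R(y_1,\dots,y_r)$ say that there are consecutive positions $y'_1,\dots,y'_r$ with $y'_1\in T_R$ and $y'_n\sim y_n$ for all $n$. This formula is basic. Put
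\[
\eta(x):\quad Q\,z,(\bar y_R)_{R\in\sigma}\ \big(\mathit{Good}(z)\wedge\mathit{In}(z,x);\ (\rho_R)_{R\in\sigma}\big).
\]
After the prefix, our sentence is the conjunction of $\mathit{Init}$ and
\begin{equation}\label{eq:test}
\neg\Big(\SQ x\,\big(x\in O\vee(\mathit{Leaf}_0(x)\wedge\eta(x))\big)\leftrightarrow\SQ x\,\big(x\in O\vee(\mathit{Leaf}_1(x)\wedge\eta(x))\big)\Big).
\end{equation}
Let $n_0$ and $n_1$ be the numbers of even and of odd leaves which satisfy $\eta$. Given $\mathit{Init}$, the formula \eqref{eq:test} says that exactly one of $|O|+n_0$ and $|O|+n_1$ belongs to $S$.

Assume that the sentence holds in some word, so that $n_0\neq n_1$. Suppose that some index is not good, and let $j$ be the least one. Then $C_0,\dots,C_j$ hold, by $\mathit{Init}$ and because $1,\dots,j-1$ are good. The truth of $\eta(x)$ depends on $x$ only through the set of good elements of $J(x)$. Since $j$ is not good, the involution of Lemma \ref{lem:invol} preserves $\eta$. It also exchanges even and odd leaves, so $n_0=n_1$, a contradiction. Thus every index is good, and the machine halts.

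Conversely, assume that the machine halts. As $Q$ is not $p$-modular, there are arbitrarily large $k$ for which some structure $\B$ on $\{1,\dots,k\}$ has $\mu_Q(\B)\not\equiv0\pmod p$. Take such a $k$ to which Lemma \ref{lem:run} applies, and start with $V_k$ and the sets given by that lemma. For each $R\in\sigma$ and each $(i_1,\dots,i_r)\in R^\B$, append the factor $b_{i_1}\dots b_{i_r}$ and put its first position in $T_R$. Then $\rho_R(k-i_1,\dots,k-i_r)$ holds exactly when $(i_1,\dots,i_r)\in R^\B$. Hence a leaf $x$ satisfies $\eta$ if and only if $\B|J(x)\in Q$. By the last assertion of Lemma \ref{lem:run},
\[
n_0-n_1=\sum_{U\subseteq\{1,\dots,k\}}(-1)^{k+|U|}\,[\B|U\in Q]=\mu_Q(\B)\not\equiv0\pmod p .
\]
Let $a$ be given by Lemma \ref{lem:cases}(b). Append $a$ further positions to form $O$ and $h$ reserved positions, and take $O'=\emptyset$. This changes neither $n_0$ nor $n_1$, and the resulting word satisfies the sentence.

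In both cases the construction depends on $\QQ$ only through fixed finite data, so the sentence is computable from the machine.
\end{proof}

\section{Applications}\label{sec:app}

In this section we use the results of Section \ref{sec:pos} over the integers instead of $\Z/p\Z$.

\subsection{Identities between numbers of solutions}

\begin{thm}\label{thm:count}
From a counting term $t$ without free variables one can compute an $\LL$-sentence $H$ such that, for every $\M$, the term $t$ is nonzero on some word over $\Sigma$ if and only if $\M\models H$.
\end{thm}

\begin{proof}
We proceed as in Section \ref{sec:red}, calling $\tau$ successful if $t_\tau$ is not identically zero. This is decidable by a classical argument \cite{Sch61}. Let $r$ be the dimension of the matrices in \eqref{eq:linear}. The rational span of the vectors $\alpha M_{b_1}\cdots M_{b_N}$ with $N\leq n$ increases with $n$, and is constant from the first time it fails to increase. So it suffices to test words of length at most $r$. By Proposition \ref{prop:small} with $G=\Z$, and by \eqref{eq:diagram}, we may take for $H$ the disjunction of the sentences $\exists\bar z\,\tau(\bar z)$ with $\tau$ successful.
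\end{proof}

Theorem \ref{thm:bes} is the case $t=\#\bar x.\varphi$. Taking $t=\#\bar x.\varphi-\#\bar y.\varphi'$, we see that the question whether two basic formulas have the same number of solutions in every word also reduces to $FO(\M)$.

\subsection{Inclusion of parametric automata}

A \emph{parametric automaton} $\mathcal A$ is a finite automaton whose transitions are labelled by $\LL$-formulas $F(\bar y,z)$, where $z$ denotes the current letter and $\bar y$ is a tuple of parameters. A value $\bar a$ of $\bar y$ in $\Sigma$ determines a language $L(\mathcal A,\bar a)$, and $L(\mathcal A)$ is the union of these languages. Every $\MR$-sentence translates into such an automaton, whose parameters are the letters at the chosen positions \cite{Bes08}.

Call $\bar a$ a \emph{witness} for $w$ if $w\in L(\mathcal A,\bar a)$. The \emph{ambiguity} of $\mathcal A$ is the function which maps $N$ to the supremum of the numbers of witnesses of words of length at most $N$. We count values of the parameters only, so a bound on the number of successful runs implies the same bound on the ambiguity.

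\begin{thm}\label{thm:incl}\hfill
\begin{enumerate}[\em(1)]
\item For every $\M$, the question whether $L(\mathcal A)\subseteq L(\mathcal A')$, for parametric automata such that $\mathcal A'$ has ambiguity $o(\log N)$, is decidable with an oracle for $FO(\M)$.
\item Over $(\omega;+)$, universality is undecidable for automata with one parameter and ambiguity at most $1+\log_2(N+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For fixed parameters, colour each letter by the set of transition formulas it satisfies. By the subset construction, each of the two automata may be viewed as a deterministic automaton with at most $r\geq2$ states, reading at most $c\geq2$ colours. Only the colouring depends on the parameters.

If some word has $k$ witnesses in $\mathcal A'$, a product of $k$ automata shows that some word of length at most $r^k$ has $k$ witnesses. So ambiguity $o(\log N)$ implies bounded ambiguity. Also, the existence of a word with $k$ witnesses is expressed by a first-order sentence. We can therefore use the oracle to find a bound $k\geq1$ for the ambiguity of $\mathcal A'$.

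Suppose that inclusion fails. Choose $w\in L(\mathcal A)\setminus L(\mathcal A')$ whose set $A$ of letters has the least cardinality $s$, and let $\bar a_0$ be a witness for $w$ in $\mathcal A$. Let $C$ be the set of all witnesses in $\mathcal A'$ of words over $A$. Each of them is a witness for a word over $A$ of length at most $r$, so $|C|\leq k(s+1)^r$. For $u\in A^{|w|}$ put
\[
f(u)=\sum_{E\subseteq C,\ |E|\leq k}(-1)^{|E|}\,[u\in L(\mathcal A,\bar a_0)]\prod_{\bar a\in E}[u\in L(\mathcal A',\bar a)].
\]
The witnesses of $u$ form a subset of $C$ of size at most $k$. By inclusion-exclusion, $f$ is the characteristic function of $L(\mathcal A,\bar a_0)\setminus L(\mathcal A')$ on $A^{|w|}$. It is a sum of at most $(|C|+1)^k$ functions which are $c'$-simple, where $c'=c^{k+1}$. Lemma \ref{lem:small} and the minimality of $s$ give
\[
s\leq c'+2+c'(c'+1)\,k\ln\big(k(s+1)^r+1\big).
\]
Thus $s$, and hence $|C|$, have bounds computable from $c,r,k$.

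The words over $A$ in $L(\mathcal A,\bar a_0)\setminus L(\mathcal A')$ are recognized by an automaton with at most $r^{1+|C|}$ states. So there is a counterexample whose length is at most a computable number $N_0$. For each fixed length, membership in $L(\mathcal A)$ or in $L(\mathcal A')$ is a first-order property of the letters. The existence of a counterexample of length at most $N_0$ is therefore expressed by an $\LL$-sentence.

(2) Take a two-counter machine as in Section \ref{sec:enc}, and let $\lambda$ be four times its number of states. A letter $n\in\omega$ has \emph{level} $1+\lfloor n/\lambda\rfloor$. Its residue modulo $\lambda$ encodes a state and two bits, and in a word these bits define sets $X^1,X^2$ of positions. Now let $J(x)$ be the set of those $j$ such that an odd number of positions of level $j$ precede $x$. If level $j$ occurs, let $\kappa_j=(q_j,X^1_j,X^2_j)$, where $q_j$ is the state at its first occurrence and $X^e_j=\{x\in X^e\mid j\in J(x)\}$. Let $D_j$ say that the positions of level at least $j$ are odd in number, and that those of level exactly $j$ are the first, third, fifth, and so on, among them.

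Declare $a$ to be a witness for $w$ in either of two cases:
\begin{enumerate}[$\bullet$]
\item $a=w[0]$, and it is false that $D_1$ holds and $\kappa_1$ is initial;
\item $a$ is the first letter of $w$ of some level $j$, condition $D_j$ holds, $q_j$ is not halting, and it is false that $D_{j+1}$ holds and $\kappa_j\to\kappa_{j+1}$.
\end{enumerate}
This is an MSO property whose tests on letters are definable in $(\omega;+)$ from $a$. By B\"uchi's theorem it is given by an automaton with one parameter.

Let $m_j$ be the number of positions of level at least $j$. The sequence $m_j+1$ is non-increasing, goes from $|w|+1$ to $1$, and is halved at every $j$ for which $D_j$ holds. So $w$ has at most $1+\log_2(|w|+1)$ witnesses.

If $w$ has no witness, then $\kappa_1,\kappa_2,\dots$ follows the computation of the machine until a halting state is met. This must happen, since only finitely many levels occur in $w$. Conversely, suppose that the $k$-th configuration is halting. Define sequences of levels by $R_1=1$ and $R_{j+1}=R_j\,(j+1)\,R_j$, and consider words whose sequence of levels is $R_{k+1}$. They satisfy $D_1,\dots,D_{k+1}$. By induction on $j$, the $2^j$ prefixes of $R_j$, including the empty one, realize all vectors of parities of the levels $1,\dots,j$. So $J$ maps the first $2^k$ positions bijectively onto the subsets of $\{1,\dots,k\}$. Choose $X^1,X^2$ among these positions by Lemma \ref{lem:tokens}, and choose the states according to the computation, with $q_{k+1}$ halting. The resulting word has no witness. Hence the automaton accepts all words if and only if the machine does not halt.
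\end{proof}

\section{Discussion and conclusion}

The proof of Proposition \ref{prop:small} uses neither the order of the positions nor any property of MSO. It only needs that, once the letters at the free variables are fixed, a basic formula sees the word through finitely many colours. The proposition therefore holds for arbitrary finite index structures. As in the Feferman-Vaught theorem, what is left is a question about the index structure alone.

Finiteness of the words is needed. Over $(\omega;<)$, the condition ``$a$ is the greatest letter'' has at most one witness. It has one in every infinite word with finitely many distinct letters, and none in $0\,1\,2\cdots$. So the bound on the number of letters in the proof of Theorem \ref{thm:incl}(1) fails for infinite words.

Theorem \ref{thm:main} settles the case of logics in which quantifiers may be nested, and its negative part uses nesting. We do not know what happens when different primes occur side by side only. The simplest open instance is whether the existence of a word with $t\equiv1\pmod6$, for a counting term $t$, reduces to $FO(\M)$ for every $\M$.

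\end{document}
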